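\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\conv}{conv}

\title{On Cubes and Cross-Polytopes in Spaces with Extremal Euclidean Distance}
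\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be an $n$-dimensional normed space whose Banach--Mazur distance to $\ell_2^n$ is of order $\sqrt n$. By the Milman--Wolfson theorem, $X$ contains a copy of $\ell_1^k$ with $k$ of order $\log n$. Lassak and Szarek asked whether $k$ can be taken larger if copies of $\ell_\infty^k$ are also allowed. We prove the following: (1) the answer is negative, even when the distance equals $\sqrt n$ and all quotients of subspaces are admitted; (2) for $1\le D\le n^{1/4}$, either $X$ or $X^*$ contains $\ell_1^k$ with distortion $D$ and $k\gtrsim D^4/\log(2D)$; (3) when the distance equals $\sqrt n$ and $D$ is at most a small power of $n$, the largest $k$ which can be guaranteed in (2) has exact order $D^4\log n$.
\end{abstract}

\section{Introduction}

If $X$ and $Y$ are real normed spaces of the same finite dimension, their Banach--Mazur distance is
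$$d(X,Y)=\inf\{\|U\|\,\|U^{-1}\|:\ U:X\to Y \text{ is a linear isomorphism}\}.$$
John's theorem \cite{John} gives $d(X,\ell_2^n)\le\sqrt n$ whenever $\dim X=n$. Equality holds for $\ell_1^n$ and $\ell_\infty^n$, whose unit balls are the cross-polytope and the cube, and a basic problem of the local theory of Banach spaces is to decide how closely a space at distance of order $\sqrt n$ from $\ell_2^n$ must resemble these two examples. The classical answer is the theorem of Milman and Wolfson \cite{MW}. In its quantitative form, which is credited to Kashin, Bourgain and Tomczak-Jaegermann (see \cite{TJ} and \cite[Theorem 55]{LS}), it says that if $d(X,\ell_2^n)\ge\alpha\sqrt n$, then $X$ has a $k$-dimensional subspace $F$ with
\begin{equation}\label{eq:MW}
k\ge c_1(\alpha)\log n,\qquad d(F,\ell_1^k)\le c_2(\alpha).
\end{equation}
The example of $\ell_\infty^n$ shows that the logarithm cannot be improved. Further information on the structure of such spaces was obtained by Anisca, Tcaciuc, Tomczak-Jaegermann \cite{ATT}.

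In many related situations, an extremal parameter forces a classical subspace of much larger dimension. Elton \cite{Elton} showed that $n$ unit vectors whose Rademacher average is of order $n$ contain a copy of the $\ell_1$ basis of proportional size. Alon and Milman \cite{AM} found copies of $\ell_\infty^k$ of polynomial dimension when this average is bounded. A subspace of $L_1$ with Euclidean distance of order $\sqrt n$ contains $\ell_1^{cn}$, by Johnson and Schechtman \cite{JS}; see also Schechtman, Tomczak-Jaegermann, Vershynin \cite{STV}. Moreover, a simple induction shows that each $n$-dimensional space built from $\R$ by repeated $\ell_1$- and $\ell_\infty$-sums contains isometric copies of $\ell_1^k$ and $\ell_\infty^m$ with $km\ge n$. One could therefore suspect that a large cube is the only possible reason for the logarithm in \eqref{eq:MW}.

This suspicion is the subject of Problem 51 in the survey of Lassak and Szarek \cite{LS}. They ask whether the dependence of $k$ on $n$ in \eqref{eq:MW} can be improved if the conclusion is weakened to
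$$\min\{d(F,\ell_1^k),\,d(F,\ell_\infty^k)\}\le c_2(\alpha).$$
Here we answer this question, and we also study how the dimension grows with the permitted distortion. We obtain:

\begin{itemize}
\item an explicit space with $d(X,\ell_2^n)=\sqrt n$ which has no large cubes and no large cross-polytopes;
\item a lower bound for all spaces with $d(X,\ell_2^n)\ge\alpha\sqrt n$, which matches this example up to logarithmic factors;
\item a lower bound for all spaces with $d(X,\ell_2^n)=\sqrt n$, which matches it up to an absolute constant.
\end{itemize}

We begin with the example, which gives a negative answer to the question of Lassak and Szarek for every $\alpha\in(0,1]$:

\begin{thm}\label{thm:example}
For every $n\ge2$ there is an $n$-dimensional normed space $X$ with $d(X,\ell_2^n)=\sqrt n$ such that every $k$-dimensional quotient $F$ of a subspace of $X$ satisfies
\begin{equation}\label{eq:example}
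\min\{d(F,\ell_1^k),\,d(F,\ell_\infty^k)\}\ge\left(\frac{k}{2e\log(2n)}\right)^{1/4}.
\end{equation}
\end{thm}

For $D_1,D_2\ge1$, let $k(X;D_1,D_2)$ be the largest $k$ such that $X$ has a subspace within distance $D_1$ of $\ell_1^k$ or a quotient within distance $D_2$ of $\ell_\infty^k$. Geometrically, we ask for a section of the unit ball which is close to a cross-polytope, or for a projection which is close to a cube. The following estimate shows that the exponent $1/4$ in \eqref{eq:example} is best possible, even among spaces which are only almost extremal:

\begin{thm}\label{thm:almost}
Let $\alpha\in(0,1]$ and let $X$ be an $n$-dimensional normed space with $d(X,\ell_2^n)\ge\alpha\sqrt n$. Then for all $D_1,D_2\ge1$,
\begin{equation}\label{eq:almost}
k(X;D_1,D_2)\ge c\alpha^2\,\frac{\min\{(D_1D_2)^2,\,n\}}{\log(2D_1D_2)},
\end{equation}
where $c>0$ is an absolute constant.
\end{thm}

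For extremal spaces we determine the exact order:

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $D_1,D_2\ge1$. Every $n$-dimensional normed space $X$ with $d(X,\ell_2^n)=\sqrt n$ satisfies
\begin{equation}\label{eq:sharp-lower}
k(X;D_1,D_2)\ge c\min\{(D_1D_2)^2\log n,\ n^{1/5}\},
\end{equation}
and there is such a space for which
\begin{equation}\label{eq:sharp-upper}
k(X;D_1,D_2)\le C(D_1D_2)^2\log n.
\end{equation}
Here $c,C>0$ are absolute constants.
\end{thm}

Let us compare these statements with the classical picture. In $\ell_\infty^n$, a copy of $\ell_1^k$ with distortion $D$ has $k\le CD^2\log n$. Theorem \ref{thm:sharp} with $D_1=D_2=D$ says that admitting cubes as quotients raises the guaranteed dimension to $D^4\log n$. Thus cubes do improve the dependence on the distortion, although they do not improve the dependence on $n$. At the other end of the scale, Theorem \ref{thm:almost} gives a section or a projection of proportional dimension within distance $n^{1/4}$ of a cross-polytope or a cube, respectively.

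The example is obtained by real interpolation (see \cite{BL}) between the $\ell_1$ norm of a vector and the $\ell_\infty$ norm of its Walsh transform. Every norm between these two is extremal, while one endpoint has a small type 2 constant and the other has a dual with a small type 2 constant. Interpolation between $\ell_1$- and $\ell_\infty$-norms taken in different coordinates has been used before: Pisier and Xu \cite{PX} studied type and cotype for a couple of this kind, and the couple $(L_1,c_0)$ linked by Fourier coefficients appears in an example of Pisier, see Garling, Montgomery-Smith \cite{GMS}. Theorem \ref{thm:almost} follows the volumetric approach to $\ell_1^k$-subspaces going back to Pajor \cite{Pajor}, and relies on the theorems of Mendelson, Vershynin \cite{MV} and Bourgain, Milman \cite{BM}.

The most delicate point is the factor $\log n$ in \eqref{eq:sharp-lower}, which the volume argument does not see. To capture it, we use Riesz products to couple $m$ random contact points of $X$ with $m$ random contact points of $X^*$. Each of the two families alone looks essentially independent, but every pair taken from different families has correlation of order $\sqrt{(\log n)/m}$. This is in the spirit of planting arguments for random constraint satisfaction problems \cite{ACO}, and we combine it with a variant of Elton's use of the Sauer--Shelah lemma. The coupling depends on the rigid structure of the contact points in the extremal case. We do not know whether \eqref{eq:sharp-lower} holds with a constant $c(\alpha)$ when $\alpha<1$. We also leave open the optimal dependence on the distortion when cubes are admitted only as subspaces.

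Section \ref{sec:prelim} collects the tools we need. The example is constructed in Section \ref{sec:example}. Section \ref{sec:almost} deals with almost extremal spaces, and Section \ref{sec:sharp} with extremal ones.

\section{Preliminaries}\label{sec:prelim}

All spaces are real and finite-dimensional. We write $B_X$ for the unit ball of $X$, and $|\cdot|$, $\ip{\cdot}{\cdot}$ and $B_2^n$ for the Euclidean norm, scalar product and ball in $\R^n$. If $X=(\R^n,\|\cdot\|)$, we identify $X^*$ with $\R^n$ through the scalar product. Logarithms are natural. By $c,C,c_0,C_0,\dots$ we denote positive absolute constants, and those without subscripts may change from line to line. The vector $\eps=(\eps_i)$ always consists of signs, which are independent and uniform when we average over them.

We say that $Y$ contains a \emph{$D$-copy of $\ell_1^k$} if it has a subspace $F$ with $d(F,\ell_1^k)\le D$. This is the case if there are $y_1,\dots,y_k\in B_Y$ such that
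\begin{equation}\label{eq:copy}
\Big\|\sum_{i=1}^k a_iy_i\Big\|\ge\frac1D\sum_{i=1}^k|a_i|\qquad\text{for all }a\in\R^k.
\end{equation}
By duality, $X$ has a quotient within distance $D$ of $\ell_\infty^k$ exactly when $X^*$ contains a $D$-copy of $\ell_1^k$. Since $k(X;D_1,D_2)\ge1$, the number $k=k(X;D_1,D_2)+1$ satisfies $2\le k\le 2k(X;D_1,D_2)$, and
\begin{equation}\label{eq:nocopy}
X\text{ contains no $D_1$-copy of }\ell_1^k,\qquad X^*\text{ contains no $D_2$-copy of }\ell_1^k.
\end{equation}
Both of our lower bounds will be proved for this $k$.

Let $T_k(E)$ be the type 2 constant of $E$ computed with $k$ vectors, that is, the least $T$ such that
$$\E\Big\|\sum_{i=1}^k\eps_ix_i\Big\|^2\le T^2\sum_{i=1}^k\|x_i\|^2\qquad\text{for all }x_1,\dots,x_k\in E.$$
We always have $T_k(E)\le\sqrt k$, with equality for $E=\ell_1^k$. The constant $T_k$ does not increase when we pass to a subspace or a quotient, and $T_k(E)\le d(E,F)T_k(F)$.

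We shall use three known theorems. A set $\sigma\subset[m]=\{1,\dots,m\}$ is \emph{$s$-shattered} by $V\subset\R^m$ if there is $h\in\R^\sigma$ such that for each $\tau\subset\sigma$ some $v\in V$ satisfies $v_i\le h_i$ on $\tau$ and $v_i\ge h_i+s$ on $\sigma\setminus\tau$. The largest cardinality of an $s$-shattered set is denoted by $\vc(V,s)$. The following entropy bound is Theorem 1 of \cite{MV}, for the uniform measure on $[m]$.

\begin{thm}[Mendelson, Vershynin]\label{thm:MV}
There are absolute constants $C_0>0$ and $c_0\in(0,1]$ such that for every $t\in(0,1)$, every $V\subset[-1,1]^m$ can be covered by at most $(2/t)^{C_0\vc(V,c_0t)}$ Euclidean balls of radius $t\sqrt m$.
\end{thm}

We also need the reverse Santal\'o inequality from \cite{BM}.

\begin{thm}[Bourgain, Milman]\label{thm:BM}
If $V\subset\R^m$ is an origin-symmetric convex body and $V^\circ$ is its polar, then $\vol(V)\vol(V^\circ)\ge(c/m)^m$.
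\end{thm}

The third tool is the combinatorial lemma of \cite{Sauer, Shelah}.

\begin{thm}[Sauer; Shelah]\label{thm:SS}
Let $1\le k\le m$, $I\subset[m]$ and $\cE\subset\{-1,1\}^I$. If $\#\cE>(em/k)^k$, then there is $\sigma\subset I$ with $\#\sigma=k$ such that every element of $\{-1,1\}^\sigma$ is the restriction of an element of $\cE$.
\end{thm}

Lastly, we record the optimality condition for a distance ellipsoid. It is due to Ader in dimension three and to Grundbacher and Kobos in general, see \cite[Theorem 3]{LS}. We include a short proof of the form we need.

\begin{lem}[contact measures]\label{lem:contact}
Let $X=(\R^n,\|\cdot\|)$ and $d=d(X,\ell_2^n)$, with coordinates chosen so that $B_2^n\subset B_X\subset dB_2^n$. Then there are finitely supported symmetric probability measures $\mu$ on $B_X$ and $\nu$ on $B_{X^*}$, and a matrix $\Sigma$ with $\tr\Sigma=1$, such that
$$\E_{x\sim\mu}\,xx^\top=d^2\Sigma,\qquad \E_{f\sim\nu}\,ff^\top=\Sigma.$$
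In particular, for independent $x\sim\mu$ and $f\sim\nu$,
\begin{equation}\label{eq:trace}
d^2\tr\Sigma^2=\E\ip{f}{x}^2\le1.
\end{equation}
\end{lem}

\begin{proof}
For a positive definite matrix $A$, put
$$\varphi(A)=d^{-2}\max_{x\in B_X}\ip{Ax}{x}+\max_{f\in B_{X^*}}\ip{A^{-1}f}{f}.$$
By the definition of $d$, the product of the two maxima is at least $d^2$. Hence $\varphi\ge2$. At $A=I$ both summands are at most $1$, so both equal $1$ and $I$ minimizes $\varphi$. Let
$$\Gamma=\conv\{d^{-2}xx^\top-ff^\top:\ x\in B_X,\ |x|=d,\ f\in B_{X^*},\ |f|=1\}.$$
For a symmetric matrix $S$, the right derivative of $s\mapsto\varphi(I+sS)$ at $0$ equals $\max_{M\in\Gamma}\tr(SM)$, which must therefore be non-negative. Since $\Gamma$ is compact and convex, the separation theorem gives $0\in\Gamma$. A convex combination representing $0$ defines $\mu$ and $\nu$, and symmetrizing them does not change their second moments.
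\end{proof}

\section{Upper estimates in the interpolation spaces}\label{sec:example}

Throughout this section $n\ge2$ and $L:=2e\log(2n)$. Theorem \ref{thm:example} is the central member of the following family of examples.

\begin{thm}\label{thm:theta}
For every $\theta\in(0,1)$ there is an $n$-dimensional normed space $X_\theta$ with $d(X_\theta,\ell_2^n)=\sqrt n$ such that every $k$-dimensional quotient $F$ of a subspace of $X_\theta$ satisfies
\begin{equation}\label{eq:theta}
d(F,\ell_1^k)\ge(k/L)^{\theta/2},\qquad d(F,\ell_\infty^k)\ge(k/L)^{(1-\theta)/2}.
\end{equation}
\end{thm}

Both upper estimates stated in the introduction follow by choosing $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:example} and of \eqref{eq:sharp-upper}]
Theorem \ref{thm:example} is the case $\theta=1/2$. For \eqref{eq:sharp-upper}, choose $\theta\in(0,1)$ so that
$$2D_1=(4D_1D_2)^{\theta},\qquad 2D_2=(4D_1D_2)^{1-\theta}.$$
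If $d(F,\ell_1^k)\le D_1$ or $d(F,\ell_\infty^k)\le D_2$, then \eqref{eq:theta} gives $\sqrt{k/L}\le4D_1D_2$. Hence $k(X_\theta;D_1,D_2)\le16L(D_1D_2)^2$.
\end{proof}

We now construct $X_\theta$. Let $N$ be the power of two with $n\le N<2n$, and let $H$ be the $N\times n$ matrix formed by any $n$ columns of the Walsh--Hadamard matrix of order $N$. Its rows $h_1,\dots,h_N$ lie in $\{-1,1\}^n$ and its columns are orthogonal, so that
\begin{equation}\label{eq:frame}
\frac1N\sum_{j=1}^Nh_jh_j^\top=I.
\end{equation}
Let $X_0=\ell_1^n$, and let $X_1$ be $\R^n$ with the norm $\|x\|_{X_1}=\|Hx\|_\infty$. Note that $\|\cdot\|_{X_1}\le\|\cdot\|_{X_0}$.

\begin{prop}[intermediate norms are extremal]\label{prop:sandwich}
If $X=(\R^n,\|\cdot\|)$ and $\|\cdot\|_{X_1}\le\|\cdot\|\le\|\cdot\|_{X_0}$, then $d(X,\ell_2^n)=\sqrt n$.
\end{prop}

\begin{proof}
Suppose that $\|x\|^2\le\ip{Ax}{x}\le d^2\|x\|^2$ for all $x$, where $A$ is positive definite. Since $\|e_i\|\le1$, we have $\tr A\le nd^2$. Since $\ip{h_j}{x}^2\le\ip{Ax}{x}$ for all $x$, we have $\ip{A^{-1}h_j}{h_j}\le1$, and then $\tr A^{-1}\le1$ by \eqref{eq:frame}. By the Cauchy--Schwarz inequality,
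$$n^2\le\tr A\cdot\tr A^{-1}\le nd^2.$$
Thus $d\ge\sqrt n$. The reverse bound on the distance is John's theorem.
\end{proof}

To choose an intermediate norm, we use a quadratic version of the $K$-method of interpolation. If $E_0$ and $E_1$ are given by two norms on the same vector space, define $E_\theta$ by
$$\|x\|_{E_\theta}^2=\frac{\sin\pi\theta}{\pi}\int_0^\infty K(s,x)\,\frac{ds}{s^{1+\theta}},\qquad K(s,x)=\min_{y+z=x}\left(\|y\|_{E_0}^2+s\|z\|_{E_1}^2\right).$$
The integral converges because $K(s,x)\le\min\{\|x\|_{E_0}^2,s\|x\|_{E_1}^2\}$. Each $\sqrt{K(s,\cdot)}$ is a norm, and hence so is $\|\cdot\|_{E_\theta}$. The next proposition is standard, but we verify it because the exact constants matter.

\begin{prop}\label{prop:interp}
If $\|\cdot\|_{E_1}\le\|\cdot\|_{E_0}$, then $\|\cdot\|_{E_1}\le\|\cdot\|_{E_\theta}\le\|\cdot\|_{E_0}$. Moreover, for every $k$,
\begin{equation}\label{eq:interp}
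T_k(E_\theta)\le T_k(E_0)^{1-\theta}\,T_k(E_1)^{\theta},\qquad T_k(E_\theta^*)\le T_k(E_0^*)^{1-\theta}\,T_k(E_1^*)^{\theta},
\end{equation}
where $E_\theta^*$ is the dual of $E_\theta$.
\end{prop}

\begin{proof}
If both norms equal $\|\cdot\|$, then $K(s,x)=\frac{s}{1+s}\|x\|^2$. Since $\int_0^\infty\frac{s^{-\theta}}{1+s}\,ds=\frac{\pi}{\sin\pi\theta}$, the interpolated norm is again $\|\cdot\|$. The first claim follows, because $K$ is monotone in both norms.

Next, let $U$ be a linear map between two couples, with norms at most $M_0$ and $M_1$ at the endpoints. Then $K(s,Ux)\le M_0^2K(sM_1^2/M_0^2,x)$, and a change of variables shows that $U$ has norm at most $M_0^{1-\theta}M_1^\theta$ between the interpolated spaces. Also, $K$ is additive over weighted $\ell_2$-sums. Hence, writing $L_2(E)=L_2(\{-1,1\}^k;E)$, the interpolated spaces of the couples $(\ell_2^k(E_0),\ell_2^k(E_1))$ and $(L_2(E_0),L_2(E_1))$ are exactly $\ell_2^k(E_\theta)$ and $L_2(E_\theta)$. Consider the maps
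$$R:\ell_2^k(E)\to L_2(E),\quad R(x_i)_{i\le k}=\sum_{i=1}^k\eps_ix_i,$$
$$S:L_2(E)\to\ell_2^k(E),\quad Sg=\big(\E\,\eps_ig(\eps)\big)_{i\le k}.$$
Their formulas do not involve the norm of $E$. We have $\|R\|=T_k(E)$. The adjoint of $S$ is the map $R$ for the space $E^*$, so $\|S\|=T_k(E^*)$. Taking $U=R$ and $U=S$ proves \eqref{eq:interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Let $X_\theta$ be interpolated from $X_0$ and $X_1$ as above. By Propositions \ref{prop:interp} and \ref{prop:sandwich}, $d(X_\theta,\ell_2^n)=\sqrt n$.

Both $X_1$ and $X_0^*$ embed isometrically into $\ell_\infty^{2n}$. For $x_1,\dots,x_k\in\ell_\infty^{2n}$, Khintchine's inequality with exponent $p=2\log(2n)\ge2$ gives
$$\E\Big\|\sum_i\eps_ix_i\Big\|_\infty^2\le\Big(\sum_{j=1}^{2n}\E\Big|\sum_i\eps_ix_i(j)\Big|^p\Big)^{2/p}\le(2n)^{2/p}\,p\sum_i\|x_i\|_\infty^2=L\sum_i\|x_i\|_\infty^2.$$
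Thus $T_k(X_1)$ and $T_k(X_0^*)$ are at most $\sqrt L$. Bounding $T_k(X_0)$ and $T_k(X_1^*)$ by $\sqrt k$, we obtain from \eqref{eq:interp} that
$$T_k(X_\theta)\le\sqrt k\,(L/k)^{\theta/2},\qquad T_k(X_\theta^*)\le\sqrt k\,(L/k)^{(1-\theta)/2}.$$

Now let $F$ be a $k$-dimensional quotient of a subspace of $X_\theta$. Then $F^*$ is a subspace of a quotient of $X_\theta^*$. Therefore
$$\sqrt k=T_k(\ell_1^k)\le d(F,\ell_1^k)\,T_k(X_\theta),\qquad \sqrt k\le d(F^*,\ell_1^k)\,T_k(X_\theta^*).$$
Since $d(F^*,\ell_1^k)=d(F,\ell_\infty^k)$, this proves \eqref{eq:theta}.
\end{proof}

\begin{rem}
Apart from \eqref{eq:frame} and the bound on the number of rows, we used only that $H$ has entries $\pm1$. Any $N\times n$ sign matrix with orthogonal columns gives an extremal space satisfying \eqref{eq:theta}, with $L$ replaced by $2e\log(2N)$.
\end{rem}

\section{Almost extremal case}\label{sec:almost}

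In this section we prove Theorem \ref{thm:almost} by estimating a determinant $\det(\ip{f_j}{x_i})$, where $x_i\in B_X$ and $f_j\in B_{X^*}$, in two ways. A large Euclidean distance makes some such determinant large, while \eqref{eq:nocopy} makes all of them small. We start with the lower estimate.

\begin{prop}\label{prop:det}
Let $\dim X=n$, $d=d(X,\ell_2^n)$, and let $1\le m\le d^2/4$ be an integer. Then there are $x_1,\dots,x_m\in B_X$ and $f_1,\dots,f_m\in B_{X^*}$ such that the matrix $A=(\ip{f_j}{x_i})_{j,i\le m}$ satisfies
$$|\det A|^{1/m}\ge d\sqrt{\frac{m}{4en}}.$$
\end{prop}

\begin{proof}
Take $\mu,\nu,\Sigma$ from Lemma \ref{lem:contact}. After a rotation, $\Sigma$ is diagonal, with entries $p_1,\dots,p_n$. For $I\subset[n]$ with $\#I=m$ put $p_I=\prod_{l\in I}p_l$. Choose all $x_i\sim\mu$ and $f_j\sim\nu$ independently, and let $x_I$ and $f_I$ be the $m\times m$ matrices formed by their coordinates in $I$. Expanding the determinants, we find
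$$\E\det x_I\det x_J=m!\,d^{2m}p_I\one_{\{I=J\}},\qquad \E\det f_I\det f_J=m!\,p_I\one_{\{I=J\}}.$$
The Cauchy--Binet formula gives $\det A=\sum_I\det f_I\det x_I$. Hence
$$\E(\det A)^2=d^{2m}(m!)^2\sum_Ip_I^2\ge d^{2m}\binom nm^{-1}\Big(m!\sum_Ip_I\Big)^2.$$
The number $m!\sum_Ip_I$ is the probability that $m$ independent samples from the distribution $(p_l)$ are distinct. By \eqref{eq:trace}, any set of at most $m$ indices has mass at most $\sqrt{m\tr\Sigma^2}\le\sqrt m/d\le1/2$. So this probability is at least $2^{-m}$. Using $\binom nm\le(en/m)^m$, we get $\E(\det A)^2\ge(d^2m/(4en))^m$, and some realization has the required property.
\end{proof}

For the upper estimate we need to control the volumes of coordinate images of a dual ball.

\begin{prop}\label{prop:volume}
Let $D\ge1$, suppose that $Y$ contains no $D$-copy of $\ell_1^k$, and let $m\ge k\log(2D)$. Then for all $y_1,\dots,y_m\in B_Y$ the set $V=\{(g(y_i))_{i\le m}:g\in B_{Y^*}\}$ satisfies $\vol(V)^{1/m}\le C/D$.
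\end{prop}

\begin{proof}
The set $V$ is convex, symmetric and contained in $[-1,1]^m$. Suppose that $\sigma$ is $(2/D)$-shattered by $V$, and let $a\in\R^\sigma$. Take $v\in V$ corresponding to $\tau=\{i:a_i<0\}$ and $v'\in V$ corresponding to $\sigma\setminus\tau$. Then $(v-v')/2\in V$, and so
$$\Big\|\sum_{i\in\sigma}a_iy_i\Big\|\ge\sum_{i\in\sigma}a_i\frac{v_i-v_i'}{2}\ge\frac1D\sum_{i\in\sigma}|a_i|.$$
In view of \eqref{eq:copy}, this shows that $\vc(V,2/D)<k$.

Put $t=2/(c_0D)$. If $t\ge1$, the claim follows from $\vol(V)\le2^m$. Otherwise, by Theorem \ref{thm:MV}, the set $V$ is covered by at most $D^{C_0k}\le e^{C_0m}$ balls of radius $t\sqrt m$. Each of them has volume at most $(Ct)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Let $k=k(X;D_1,D_2)+1$ and $m=\lceil k\log(2D_1D_2)\rceil$. Since $k\ge2$, we have $m\le2k\log(2D_1D_2)$. It is therefore enough to show that
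$$m\ge c\alpha^2\min\{(D_1D_2)^2,n\},$$
and we may assume that $m\le\alpha^2n/4$. Take $x_i$, $f_j$ and $A$ from Proposition \ref{prop:det}, so that $|\det A|^{1/m}\ge\alpha\sqrt{m/(4e)}$. Define
$$V_1=\{(\ip{f}{x_i})_{i\le m}:f\in B_{X^*}\},\qquad V_2=\{(\ip{f_j}{x})_{j\le m}:x\in B_X\}.$$
These are symmetric convex bodies, since $A$ is invertible. If $a\in V_1^\circ$, then $x=\sum_ia_ix_i$ lies in $B_X$, and $Aa=(\ip{f_j}{x})_{j\le m}$. Thus $AV_1^\circ\subset V_2$. By Theorem \ref{thm:BM}, Proposition \ref{prop:volume} and \eqref{eq:nocopy},
$$\alpha\sqrt{\frac{m}{4e}}\le\left(\frac{\vol(V_2)}{\vol(V_1^\circ)}\right)^{1/m}\le Cm\,\big(\vol(V_1)\vol(V_2)\big)^{1/m}\le\frac{Cm}{D_1D_2}.$$
Hence $m\ge c\alpha^2(D_1D_2)^2$.
\end{proof}

\begin{rem}
In this proof the vectors and the functionals are sampled independently of each other. The scale $\sqrt m$ in Proposition \ref{prop:det} is the largest one allowed by Hadamard's inequality, so no better choice of the determinant can produce the factor $\log n$ in \eqref{eq:sharp-lower}. In the next section we make the two samples correlated, and use the mean of the entries of $A$ in place of its determinant.
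\end{rem}

\section{Extremal case and the sharp order}\label{sec:sharp}

It remains to prove \eqref{eq:sharp-lower}. Let $d(X,\ell_2^n)=\sqrt n$ and $k=k(X;D_1,D_2)+1$. We shall derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
k\le c_1\min\{(D_1D_2)^2\log n,\ n^{1/5}\},
\end{equation}
where $c_1\le1/300$ is a sufficiently small absolute constant. Note that \eqref{eq:assume} implies $n\ge c_1^{-5}$.

Take $\mu,\nu,\Sigma$ from Lemma \ref{lem:contact}. From now on, $x$ and $x_i$ range over the support of $\mu$, and $f$ and $f_j$ over the support of $\nu$. The symbols $\E_x$ and $\E_f$ stand for averages with respect to $\mu$ and $\nu$. Since $\tr\Sigma=1$, we have $\tr\Sigma^2\ge1/n$, so equality holds in \eqref{eq:trace}. Consequently $\Sigma=I/n$ and
$$\ip{f}{x}\in\{-1,1\}\qquad\text{for all }x\text{ and }f.$$
By the Cauchy--Schwarz inequality, $|\E_fw(f)f|^2\le n^{-1}\E_fw^2$ and $|\E_xu(x)x|^2\le\E_xu^2$ for all real functions $w$ and $u$. In other words,
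\begin{equation}\label{eq:bessel}
\E_x\big(\E_f\,w(f)\ip{f}{x}\big)^2\le\frac1n\,\E_fw^2,\qquad \E_f\big(\E_x\,u(x)\ip{f}{x}\big)^2\le\frac1n\,\E_xu^2.
\end{equation}

For $t\in(0,1]$ and $\bx=(x_1,\dots,x_m)$, define the Riesz product and its mean by
$$w_\bx(f)=\prod_{i=1}^m\big(1+t\ip{f}{x_i}\big),\qquad Z(\bx)=\E_fw_\bx(f),$$
and put $M=(1+t^2)^m$. If $\bx\sim\mu^m$ and $f$ is fixed, the numbers $\ip{f}{x_i}$ are independent uniform signs. Hence
\begin{equation}\label{eq:second}
\E_{\bx\sim\mu^m}\prod_{i\in I}\big(1+t\ip{f}{x_i}\big)^2\le M\qquad\text{for every }I\subset[m],
\end{equation}
and the same holds with the roles of $\mu$ and $\nu$ exchanged. Write
$$Z(\bx)-1=t\sum_{i=1}^m\E_f\Big[\ip{f}{x_i}\prod_{l<i}\big(1+t\ip{f}{x_l}\big)\Big].$$
Applying \eqref{eq:bessel} in the variable $x_i$ to the $i$th term, and then \eqref{eq:second}, we obtain
\begin{equation}\label{eq:Z}
\E_{\bx\sim\mu^m}|Z(\bx)-1|\le m\sqrt{M/n}.
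\end{equation}
The choice of $m$ and $t$ depends on the size of $k$.

\subsection{Dimension range: $k\le\frac{1}{200}\log n$}

Here we could quote the isometric theorem of Milman and Wolfson \cite{MW}, but it also follows at once from \eqref{eq:Z}. Take $t=1$ and $m=k$. By \eqref{eq:Z} and the symmetry of $\mu$, the probability that $Z(\eps_1x_1,\dots,\eps_kx_k)=0$ for some choice of signs is at most
$$2^k\cdot k\sqrt{2^k/n}\le2^{5k/2}n^{-1/2}<1.$$
So there are $x_1,\dots,x_k$ such that for each $\eps$ some $f$ satisfies $\ip{f}{x_i}=\eps_i$ for all $i$. These vectors satisfy \eqref{eq:copy} with $D=1$, contrary to \eqref{eq:nocopy}.

\subsection{Dimension range: $k>\frac{1}{200}\log n$}

For the remainder of the paper we fix
$$m=20k,\qquad t=\sqrt{\frac{\log n}{10m}}<1.$$
Then $M\le e^{t^2m}=n^{1/10}$, and \eqref{eq:assume} gives
\begin{equation}\label{eq:rho}
\rho:=\frac{m^2M}{\sqrt n}\le400c_1^2\le\frac1{200}.
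\end{equation}

First we explain how \eqref{eq:nocopy} will be used. It provides short linear combinations, and we need their coefficients to be positive on average.

\begin{definition}\label{def:reducible}
A tuple $(y_1,\dots,y_m)$ in a normed space is \emph{$D$-reducible} if there is $a\in\R^m$ such that
$$|a|\le\sqrt m,\qquad\sum_{i=1}^ma_i\ge\frac m{80},\qquad\Big\|\sum_{i=1}^ma_iy_i\Big\|\le\frac mD.$$
We call such a vector $a$ a witness.
\end{definition}

\begin{prop}[most signings are reducible]\label{prop:reducible}
Suppose that $Y$ contains no $D$-copy of $\ell_1^k$, and let $y_1,\dots,y_m\in B_Y$. Then $(\eps_1y_1,\dots,\eps_my_m)$ is $D$-reducible for all but at most $2^m/128$ choices of signs.
\end{prop}

\begin{proof}
Consider the closed convex set $P=\{b\in\R^m:\|\sum_ib_iy_i\|\le m/D\}$. For $\eps\in\{-1,1\}^m$, let $a=a(\eps)$ be the point of $P$ nearest to $\eps$ in the Euclidean metric. Then
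\begin{equation}\label{eq:projection}
\ip{\eps-a}{b}\le\ip{\eps-a}{a}\le\sqrt m\,|a|-|a|^2\le\frac m2\qquad\text{for all }b\in P.
\end{equation}
Taking $b=0$, we get $\ip{\eps}{a}\ge|a|^2$ and $|a|\le\sqrt m$. If $|a|^2\ge m/80$, then $(\eps_ia_i)_{i\le m}$ is a witness for $(\eps_iy_i)_{i\le m}$. So it suffices to count the signs for which $|a(\eps)|^2<m/80=k/4$.

For each such $\eps$, fewer than $k$ coordinates of $a(\eps)$ exceed $1/2$ in absolute value. Hence $\eps$ belongs to one of the sets
$$\cE_J=\{\eps:\ |a_i(\eps)|\le1/2\text{ for all }i\notin J\},\qquad J\subset[m],\ \#J=k.$$
Suppose that $\cE_J$ realizes every sign pattern on some $\sigma\subset[m]\setminus J$ with $\#\sigma=k$. Given $b\in\R^m$ supported on $\sigma$, choose $\eps\in\cE_J$ with $\eps_ib_i=|b_i|$ on $\sigma$. By \eqref{eq:projection} and homogeneity,
$$\frac12\sum_{i\in\sigma}|b_i|\le\ip{\eps-a(\eps)}{b}\le\frac D2\Big\|\sum_{i\in\sigma}b_iy_i\Big\|.$$
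This is \eqref{eq:copy}, which we have excluded. By Theorem \ref{thm:SS}, the elements of $\cE_J$ therefore have at most $(20e)^k$ distinct restrictions to $[m]\setminus J$. Thus the union of the sets $\cE_J$ has cardinality at most
$$\binom mk\,2^k(20e)^k\le(800e^2)^k<2^{13k}=2^{m-7k}\le2^m/128.\qedhere$$
\end{proof}

Since $\mu$ and $\nu$ are symmetric, Proposition \ref{prop:reducible} and \eqref{eq:nocopy} yield
\begin{equation}\label{eq:irreducible}
\mu^m(\bx\text{ is not $D_1$-reducible})\le\frac1{128},\qquad\nu^m(\bff\text{ is not $D_2$-reducible})\le\frac1{128},
\end{equation}
where $\bff=(f_1,\dots,f_m)$ is viewed as a tuple in $X^*$.

We now define the coupling. Let $\nu_\bx$ be the probability measure with density $w_\bx/Z(\bx)$ with respect to $\nu$; note that $Z(\bx)>0$ because $t<1$. Let $\Q$ be the law of the pair $(\bx,\bff)$ obtained by sampling $\bx\sim\mu^m$ and then sampling $f_1,\dots,f_m$ independently from $\nu_\bx$. The deviations of the pairings from $t$ are recorded by the vector
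$$r_\bx(f)=\big(\ip{f}{x_i}-t\big)_{i\le m}\in\R^m.$$

\begin{prop}\label{prop:good}
There is a set $\cG$ with $\mu^m(\cG)\ge0.92$ such that every $\bx\in\cG$ satisfies
\begin{equation}\label{eq:good}
Z(\bx)\ge1-\frac1{2m},\qquad\E_fw_\bx^2\le20M,
\end{equation}
and
\begin{equation}\label{eq:noise}
\int\ip{a}{r_\bx(f)}^2\,d\nu_\bx(f)\le5|a|^2\qquad\text{for all }a\in\R^m.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:Z}, \eqref{eq:second} and Markov's inequality, the two conditions in \eqref{eq:good} fail with probability at most $2\rho$ and $1/20$, respectively. For $i\ne l$ put
$$\gamma_{il}=\E_f\big[w_\bx(f)(\ip{f}{x_i}-t)(\ip{f}{x_l}-t)\big].$$
Since $(1+ts)(s-t)=(1-t^2)s$ for $s=\pm1$, we have
$$\gamma_{il}=(1-t^2)^2\,\E_f\Big[\ip{f}{x_i}\ip{f}{x_l}\prod_{q\ne i,l}\big(1+t\ip{f}{x_q}\big)\Big].$$
Applying \eqref{eq:bessel} in the variable $x_i$, and then \eqref{eq:second}, we see that $\gamma_{il}^2$ has mean at most $M/n$. Hence the inequality $\sum_{i\ne l}\gamma_{il}^2\le1/4$ fails with probability at most $4m^2M/n\le4\rho$. Let $\cG$ be the set where this inequality and \eqref{eq:good} hold. By \eqref{eq:rho}, its complement has measure at most $1/20+6\rho\le0.08$.

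Fix $\bx\in\cG$, and consider the matrix of second moments of $r_\bx$ under $\nu_\bx$. Its diagonal entries are at most $4$. Its off-diagonal entries are $\gamma_{il}/Z(\bx)$, and they form a matrix of Hilbert--Schmidt norm at most $1$, because $Z(\bx)\ge1/2$. This proves \eqref{eq:noise}.
\end{proof}

Under $\Q$, the tuple $\bx$ has exactly the product law. The key point is that the bias is also hard to detect from $\bff$ alone.

\begin{prop}[the second marginal]\label{prop:marginal}
For every set $\cB$ of tuples $\bff$,
$$\Q(\bx\in\cG,\ \bff\in\cB)\le6\nu^m(\cB)+54\rho.$$
\end{prop}

\begin{proof}
For $0\le j\le m$ define the following objects, which depend only on $f_1,\dots,f_j$:
$$u_j(x)=\prod_{l\le j}\big(1+t\ip{f_l}{x}\big),\qquad W_j=\E_xu_j(x),\qquad\cA_j=\{W_j\le1+1/m\}.$$
Under $\Q$, the density of $(\bx,f_1,\dots,f_j)$ with respect to $\mu^m\otimes\nu^j$ is
$$Z(\bx)^{-j}\prod_{l\le j}w_\bx(f_l)=Z(\bx)^{-j}\prod_{i\le m}u_j(x_i).$$
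On $\cG$ we have $Z(\bx)^{-j}\le(1-\frac1{2m})^{-m}\le2$. The integral of $\prod_iu_j(x_i)$ with respect to $\mu^m$ equals $W_j^m$, which is at most $e$ on $\cA_j$. Consequently, for every non-negative function $\Phi$ of $f_1,\dots,f_j$,
\begin{equation}\label{eq:change}
\E_\Q\big[\one_\cG\one_{\cA_j}\Phi\big]\le6\,\E_{\nu^j}\Phi.
\end{equation}
Taking $j=m$ and $\Phi=\one_\cB$, we see that it remains to prove $\Q(\{\bx\in\cG\}\setminus\cA_m)\le54\rho$.

For $j<m$ we have $W_{j+1}-W_j=t\,g_j(f_{j+1})$, where $g_j(f)=\E_xu_j(x)\ip{f}{x}$. Condition on $\bx\in\cG$ and on $f_1,\dots,f_j$, so that $f_{j+1}$ has law $\nu_\bx$. By the Cauchy--Schwarz inequality, \eqref{eq:good} and \eqref{eq:bessel},
$$\int|g_j|\,d\nu_\bx\le\frac{(\E_fw_\bx^2)^{1/2}(\E_fg_j^2)^{1/2}}{Z(\bx)}\le2\sqrt{\frac{20M}{n}}\,\big(\E_xu_j^2\big)^{1/2}.$$
Now use \eqref{eq:change} with $\Phi=(\E_xu_j^2)^{1/2}$. By the counterpart of \eqref{eq:second} for $\nu$, we have $\E_{\nu^j}\Phi\le\sqrt M$. Therefore
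\begin{equation}\label{eq:increment}
\E_\Q\big[\one_\cG\one_{\cA_j}|W_{j+1}-W_j|\big]\le\frac{12\sqrt{20}\,M}{\sqrt n}\le\frac{54M}{\sqrt n}.
\end{equation}
Finally, $W_0=1$. If $\cA_m$ fails, then summing the increments up to the first index $j$ at which $\cA_j$ fails gives
$$\sum_{j=0}^{m-1}\one_{\cA_j}|W_{j+1}-W_j|>\frac1m.$$
By \eqref{eq:increment} and Markov's inequality, this happens together with $\bx\in\cG$ with probability at most $54m^2M/\sqrt n=54\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The bound \eqref{eq:sharp-upper} was proved in Section \ref{sec:example}, so we only need to rule out \eqref{eq:assume} in the present range of $k$. For each $D_1$-reducible tuple $\bx$ fix a witness $a=a(\bx)$. Consider the events
\begin{align*}
\cE_1&:=\{\bx\notin\cG,\text{ or }\bx\text{ is not $D_1$-reducible}\},\\
\cE_2&:=\{\bx\in\cG,\text{ and }\bff\text{ is not $D_2$-reducible}\},\\
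\cE_3&:=\cE_1^c\cap\Big\{\sum_{j=1}^m\ip{a}{r_\bx(f_j)}^2>25m^2\Big\}.
\end{align*}
By Proposition \ref{prop:good} and \eqref{eq:irreducible}, $\Q(\cE_1)\le0.08+1/128$. By Proposition \ref{prop:marginal}, \eqref{eq:irreducible} and \eqref{eq:rho}, $\Q(\cE_2)\le6/128+0.27$. Given any $\bx$ outside $\cE_1$, the sum in $\cE_3$ has conditional mean at most $5m|a|^2\le5m^2$ by \eqref{eq:noise}, so $\Q(\cE_3)\le1/5$. These three bounds add up to less than $1$.

Fix a pair $(\bx,\bff)$ outside all three events, and let $b$ be a witness for $\bff$. By Definition \ref{def:reducible} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac{m^2}{D_1D_2}&\ge\Big\langle\sum_jb_jf_j,\ \sum_ia_ix_i\Big\rangle\\
&=t\Big(\sum_ia_i\Big)\Big(\sum_jb_j\Big)+\sum_jb_j\ip{a}{r_\bx(f_j)}\\
&\ge\frac{tm^2}{6400}-5m^{3/2}.
\end{align*}
Divide by $m^{3/2}$. Recalling that $t\sqrt m=\sqrt{(\log n)/10}$, and that $m\le20c_1(D_1D_2)^2\log n$ by \eqref{eq:assume}, we arrive at
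$$\left(\frac1{6400\sqrt{10}}-\sqrt{20c_1}\right)\sqrt{\log n}\le5.$$
Since $n\ge c_1^{-5}$, this is false when $c_1$ is small enough. Hence \eqref{eq:assume} fails, and \eqref{eq:sharp-lower} holds with $c=c_1/2$.
\end{proof}

\end{document}
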